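\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\e}{{\rm e}}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C_q}
\newcommand{\XX}{\mathcal X}
\newcommand{\cbar}{\overline{\chi}}
\newcommand{\pbar}{\overline{\psi}}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\d}{\mathrm{d}}

\begin{document}

\title[A direct proof of the major arc formula]{Exponential sums with multiplicative coefficients: a direct proof of the major arc formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, from textbook estimates, of the asymptotic formula of La Bret\`eche and Granville for exponential sums with multiplicative coefficients. The proof also yields a smaller error term.
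\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal M$ be the set of completely multiplicative functions with values in the closed unit disc. Write $\e(t)=\e^{2i\pi t}$ and, for $f\in\mathcal M$,
\[
R_f(\alpha,x):=\sum_{n\leq x}f(n)\e(n\alpha).
\]
Montgomery and Vaughan \cite{MV77} showed that this sum is $\ll x/\log x$ unless $\alpha$ is close to a rational with small denominator. Near such a rational, La Bret\`eche and Granville \cite{BG} evaluated it in terms of the Gauss sums and the integrals
\[
g(\psi):=\sum_{c \bmod r}\psi(c)\e(c/r),\qquad
I(x,\beta,t):=\frac1x\int_0^x\e(\beta v)v^{it}\,\d v .
\]
The following statement contains their Theorem 1.\footnote{We use the numbering of the arXiv version of \cite{BG}. Theorem 1 is printed there with $\kappa(q)$, whereas Theorem 4, from which it is deduced, has $\kappa(q/r)$. The latter is correct, as one sees by taking $q=3$ and $f$ the non-principal character mod $3$.}

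\begin{thm}\label{thm:one}
Fix $A>0$. Let $f\in\mathcal M$, $x\geq3$ and $q\leq(\log x)^A$. There is a primitive character $\psi$ of conductor $r\mid q$, and a real $t$ with $|t|<\log x$, such that whenever $\alpha=a/q+\beta$ with $(a,q)=1$ we have
\begin{align*}
R_f(\alpha,x)={}&\frac{\pbar(a)g(\psi)\kappa(q/r)}{\phi(q)}\,I(x,\beta,t)\sum_{n\leq x}\frac{f(n)\pbar(n)}{n^{it}}\\
&+O\bigg(x(\log\log x)^2\bigg(\frac{\sqrt q}{\phi(q)(\log x)^{1-1/\sqrt2}}+\frac{1+|\beta|x}{\log x}\bigg)\bigg),
\end{align*}
where $\kappa$ is determined by $(\kappa*\psi)(n)=f(n)n^{-it}$.
\end{thm}

Their main theorem \cite[Theorem 4]{BG} allows $J-1$ main terms of this shape, for any fixed $J\geq2$. It holds for $q\leq(\log x)^2(\log\log x)^{1+\varepsilon}$, with an error
\begin{equation}\label{olderror}
\ll(1+|\beta|x)\,x\,\frac q{\phi(q)}(\log\log x)^2
\bigg(\frac1{(\log x)^{1-1/\sqrt J}}+\frac1{\sqrt q\,(\log x)^{1-2/\pi}}\bigg).
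\end{equation}
We prove this in Theorem \ref{thm:main}, with the same characters and the same values of $t$. We also find that $(\log x)^{1-1/\sqrt J}$ may be replaced by $\log x$ as soon as $J\geq3$.

The proof in \cite{BG} splits the sum according to $(n,q)$ and the residue class of $n$. It then calls on three results from the theory of mean values: an asymptotic formula for $f$ in arithmetic progressions \cite[Theorem 1.8]{GHS19}, the Lipschitz theorem \cite[Theorem 1.5]{GHS19}, and a formula of Granville and Soundararajan comparing the means of $f(n)$ and $f(n)n^{-it}$. That settles $\beta=0$, and a second argument, by partial summation, gives the general case.

We use none of these results. We subtract the expected main terms at the outset, which leaves a single sum $\sum_n f(n)W(n,n/x)$, and we run Hal\'asz's argument on that sum. This bounds it in terms of the Dirichlet series of $f\pbar$, multiplied by a transform of $W$. The coefficients of the main terms are exactly those that make this transform vanish where the Dirichlet series are largest, and elsewhere the Euler products show that these series are small. Neither $(n,q)>1$ nor $\beta\neq0$ needs separate treatment. Moreover the transform retains the square root cancellation in the Gauss sums, and as a result we never have to compare more than three characters, whatever the value of $J$.

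Section \ref{sec:known} lists the classical estimates that we assume, and bounds the Euler products. We give Hal\'asz's argument in section \ref{sec:halasz}, make the subtraction in section \ref{sec:subtract}, and deduce the theorems in section \ref{sec:main}.

\subsection{More on earlier work}
The individual devices in the proof are known; what is new is their combination into one estimate for the remainder. Proposition \ref{prop:halasz} is a weighted form of Hal\'asz's theorem in progressions \cite[Theorem 1.6]{GHS19}. Its proof takes the triple convolution and the dyadic splitting from Granville, Harper and Soundararajan \cite{GHS18}, and the mean square is handled by Gallagher's method \cite{Ga}. The use of a multiplier that vanishes at the maximum, and the exponent $2/\pi$, come from the Lipschitz estimates of Granville and Soundararajan \cite{GS03}, which refine work of Elliott \cite{E89}. Lemma \ref{lem:repel}(a) is a simple case of the repulsion of characters in \cite{BGS} and \cite{GHS19}; see also \cite{E02}.

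Granville and Lamzouri \cite{GL} have adapted the arguments of \cite{BG} and \cite{GHS19} to logarithmically weighted sums. Robles \cite{Ro} and Gou \cite{Gou1} have recently proved the conjectured bound $R_f(\alpha,x)\ll x/\log x+x/\sqrt q$, both using the pretentious large sieve of \cite{GHS19}. They expand in characters of the numerator $a$, as we do in \eqref{expand}. Gou \cite{Gou2} also combines this expansion with two prime variables, to bound logarithmically weighted sums.

\section{Known results on primes and Euler products}\label{sec:known}

From now on $f\in\mathcal M$ and $q\leq(\log x)^A$, and implied constants depend at most on $A$ and on a fixed integer $J\geq2$. The theorems are trivial for bounded $x$, so we suppose that $x$ is large. Put
\[
\LL:=\log x,\qquad \ell:=\log\log x,\qquad \sigma:=1+1/\LL,
\]
and let $s=\sigma+it$ unless we say otherwise.

We use the divisor bound, and the estimates of Chebyshev and Mertens
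\begin{equation}\label{mertens}
\sum_{p\leq z}\log p\ll z,\qquad \sum_{p\leq z}\frac{\log p}p=\log z+O(1)\qquad(z\geq1),
\end{equation}
with their standard consequence that $q/\phi(q)$ and $\sum_{p\mid q}\frac{\log p}{p-1}$ are $\ll\log\log3q$. The Brun--Titchmarsh inequality \cite[Theorem 2]{MV73} states that an interval of length $H>q$ contains at most $2H/(\phi(q)\log(H/q))$ primes in a given reduced class mod $q$. If $\psi$ is primitive mod $r$ then $|g(\psi)|=\sqrt r$ and
\begin{equation}\label{gauss}
\sum_{c\bmod r}\psi(c)\e(cn/r)=\pbar(n)g(\psi)\quad\text{for all integers }n.
\end{equation}
Finally
\begin{equation}\label{zeta}
|\zeta(s)|^{\pm1}\ll\frac1{|t|}+\log(2+|t|)\quad(t\neq0),\qquad L(s,\chi)\ll\log\big(q(2+|t|)\big),
\end{equation}
for any non-principal $\chi$ of modulus at most $q$. These facts can be found in \cite[Chapters 2, 6, 9 and 10]{MV07}, and they are all the number theory that we assume.

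Let $\CC$ be the set of primitive characters whose conductor divides $q$, including the trivial character mod $1$. Each character mod $q$ is induced by exactly one $\psi\in\CC$. For a function $h$ of period $q$, orthogonality gives
\begin{equation}\label{expand}
h(cn)=\sum_{\psi\in\CC}\pbar(c)h_\psi(n),\quad\text{where}\quad
h_\psi(n):=\frac1{\phi(q)}\sum_{\substack{b\bmod q\\(b,q)=1}}\psi(b)h(bn).
\end{equation}
Here $(c,q)=1$, but $n$ is arbitrary.

\subsection{Large values of Euler products}
For $\psi\in\CC$ define
\[
F_\psi(s):=\sum_{n\geq1}\frac{f(n)\pbar(n)}{n^s},\qquad M_\psi:=\max_{|t|\leq\LL}|F_\psi(\sigma+it)|.
\]
We always have $|F_\psi(s)|\leq\zeta(\sigma)\ll\LL$.

\begin{lem}\label{lem:repel}
{\rm(a)} If $k=2$ or $3$, and $\psi_1,\dots,\psi_k\in\CC$ are distinct, then
\[
\min_jM_{\psi_j}\ll\LL^{1/\sqrt k}\ell^{2/3}.
\]
{\rm(b)} If $\psi\in\CC$, $|t_1|,|t_2|\leq\LL$ and $\delta:=|t_1-t_2|>0$, then
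\[
\min_j|F_\psi(\sigma+it_j)|\ll\big(\LL(\ell+1/\delta)\big)^{2/\pi}.
\]
\end{lem}

\begin{proof}
Taking logarithms of Euler products, we have $\sum_pp^{-\sigma}=\ell+O(1)$ and, for any $\psi_j$ and $t_j$,
\begin{equation}\label{logs}
\sum_{j=1}^k\log|F_{\psi_j}(\sigma+it_j)|\leq\sum_p\frac1{p^\sigma}\bigg|\sum_{j=1}^k\psi_j(p)p^{it_j}\bigg|+O(1).
\end{equation}

(a) Choose $t_j$ to attain $M_{\psi_j}$. If $j\neq j'$ then $\psi_j\pbar_{j'}$ is non-principal, so by \eqref{zeta}
\begin{align*}
\sum_p\frac1{p^\sigma}\bigg|\sum_{j=1}^k\psi_j(p)p^{it_j}\bigg|^2
&\leq k\ell+\sum_{j\neq j'}\log\big|L(\sigma+it_{j'}-it_j,\psi_j\pbar_{j'})\big|+O(1)\\
&\leq k\big(\ell+(k-1)\log\ell+O(1)\big).
\end{align*}
By Cauchy--Schwarz, the right side of \eqref{logs} is at most $\sqrt k\,(\ell+\frac{k-1}2\log\ell)+O(1)$. Divide by $k$ and note that $(k-1)/(2\sqrt k)<2/3$.

(b) Take $k=2$ and $\psi_1=\psi_2=\psi$ in \eqref{logs}, so that the inner sum has modulus at most $|1+p^{i\delta}|$. We use the Fourier series
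\[
|1+\e^{iv}|=\frac4\pi+\frac8\pi\sum_{m\geq1}\frac{(-1)^{m+1}}{4m^2-1}\cos mv
\]
with $v=\delta\log p$. By \eqref{zeta},
\[
\bigg|\sum_p\frac{\cos(m\delta\log p)}{p^\sigma}\bigg|=\big|\log|\zeta(\sigma+im\delta)|\big|+O(1)\leq\log(\ell+1/\delta)+O(\log2m).
\]
As $\sum_{m\geq1}1/(4m^2-1)=\frac12$, the right side of \eqref{logs} is at most $\frac4\pi(\ell+\log(\ell+1/\delta))+O(1)$. Divide by $2$.
\end{proof}

\section{Hal\'asz's theorem with a weight}\label{sec:halasz}

Let $T:=\LL^2$ and $y:=(qT)^2$, so that $\log y\asymp\ell$, and put
\[
\Phi(s):=T\int_0^{1/T}\e^{-vs}\,\d v\ll\frac T{|s|}.
\]
We begin with a variant of \cite[Lemma 2.6]{GHS19}.

\begin{lem}\label{lem:mean}
For any finitely supported sequence of complex numbers $(c_p)_{p>y}$,
\[
\sum_{\psi\in\CC}\int_{-\infty}^\infty\bigg|\Phi(s)\sum_p\frac{c_p\pbar(p)\log p}{p^s}\bigg|^2\d t\ll\sum_p\frac{|c_p|^2\log p}p .
\]
\end{lem}

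\begin{proof}
We have $\Phi(s)p^{-s}=T\int_p^{p\e^{1/T}}z^{-s-1}\d z$. By Plancherel's theorem and orthogonality, the left side equals
\[
2\pi T^2\phi(q)\sum_{\substack{b\bmod q\\(b,q)=1}}\int_y^\infty\bigg|\sum_{\substack{z\e^{-1/T}<p\leq z\\p\equiv b\bmod q}}c_p\log p\bigg|^2\frac{\d z}{z^{2\sigma+1}}.
\]
The inner sum is over an interval of length $\asymp z/T$, and $z/T\geq q\sqrt z$. So the sum of $\log p$ over its primes is $\ll z/(T\phi(q))$, by Brun--Titchmarsh. By Cauchy--Schwarz the whole expression is therefore
\[
\ll T\sum_p|c_p|^2\log p\int_p^{p\e^{1/T}}\frac{\d z}{z^2}\leq\sum_p\frac{|c_p|^2\log p}p.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:halasz}
Let $W(n,u)$ have period $q$ in $n\in\mathbb Z$ and be continuously differentiable in $u\in(0,1]$, with $|W|\leq1$ and $|u\,\partial W/\partial u|\leq\LL$. Define $W_\psi$ by applying \eqref{expand} in the first variable, and let
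\[
D_\psi(s):=\sum_{n\geq1}\frac{f(n)}{n^s}\int_0^1W_\psi(n,u)u^{s-1}\d u,\qquad
D:=\max_{\psi\in\CC}\,\sup_{t\in\mathbb R}|D_\psi(\sigma+it)|.
\]
Then
\[
\sum_{n\leq x}f(n)W(n,n/x)\ll\frac{x\ell}{\LL}(D+\ell).
\]
\end{prop}

\begin{proof}
We first introduce two prime variables. For $n\leq x$ let
\[
\rho(n):=\frac1\LL\sum_{\substack{p\mid n\\y<p\leq x/y}}\frac{\log p}{\log(x/p)}\sum_{\substack{p'\mid n/p\\p'>y}}\log p'.
\]
The inner sum is at most $\log(x/p)$, so $0\leq\rho(n)\leq1$. Split the primes of $(y,x/y]$ into the $O(\ell)$ sets $\mathcal P_U$ on which $U\leq\log(x/p)<2U$, where $U=2^j\log y\leq\LL$ and $j\geq0$. By \eqref{mertens},
\begin{equation}\label{dyadic}
\sum_{p\in\mathcal P_U}\frac{\log p}p\ll U\qquad\text{and}\qquad\sum_{p'\leq\e^{2U}}\frac{\log p'}{p'}\ll U.
\end{equation}
Also by \eqref{mertens}, $\sum_{p'>y}\lfloor z/p'\rfloor\log p'=z(\log z+O(\ell))$ for $z\geq y$. Taking $z=x/p$, we get
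\[
\sum_{n\leq x}\rho(n)=\frac x\LL\sum_U\sum_{p\in\mathcal P_U}\frac{\log p}p\Big(1+O\Big(\frac\ell U\Big)\Big)=x+O\Big(\frac{x\ell^2}\LL\Big).
\]
Hence $\sum_{n\leq x}|1-\rho(n)|\ll x\ell^2/\LL$, and we may insert the factor $\rho(n)$ into our sum.

Next we smooth the weight. Set $W(n,u)=0$ for $u>1$, and
\[
\widetilde W(n,u):=T^2\int_0^{1/T}\!\!\int_0^{1/T}W(n,u\e^{v+v'})\,\d v\,\d v'.
\]
This is continuous in $u$, is bounded by $1$, and vanishes for $u>1$. It differs from $W$ by at most $2\LL/T$ when $u\leq\e^{-2/T}$, and only $O(x/T)$ integers satisfy $\e^{-2/T}<n/x\leq1$. So replacing $W$ by $\widetilde W$ costs $O(x/\LL)$. Writing $n=pp'm$, we have shown that
\[
\sum_{n\leq x}f(n)W(n,n/x)=\frac1\LL\sum_U\Sigma_U+O\Big(\frac{x\ell^2}\LL\Big),
\]
where
\[
\Sigma_U:=\sum_{p\in\mathcal P_U}\frac{f(p)\log p}{\log(x/p)}\sum_{y<p'\leq\e^{2U}}f(p')\log p'\sum_{m\geq1}f(m)\widetilde W\Big(pp'm,\frac{pp'm}x\Big).
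\]
The condition $p'\leq\e^{2U}$ removes nothing, since $p'\leq x/p$ in every non-zero term. It remains to prove that $\Sigma_U\ll xD$.

The Mellin transform of $\widetilde W$ in $u$ is $\Phi(s)^2$ times that of $W$, and so is integrable in $t$. As $p,p'>q$, Mellin inversion and \eqref{expand} give
\[
\widetilde W(pp'm,u)=\frac1{2\pi}\sum_{\psi\in\CC}\pbar(pp')\int_{-\infty}^\infty\Phi(s)^2\bigg(\int_0^1W_\psi(m,w)w^{s-1}\d w\bigg)u^{-s}\,\d t.
\]
We substitute this into $\Sigma_U$. Everything converges absolutely, and so
\[
\Sigma_U=\frac1{2\pi}\sum_{\psi\in\CC}\int_{-\infty}^\infty x^sD_\psi(s)P_\psi(s)Q_\psi(s)\,\d t,
\]
where
\[
P_\psi(s):=\Phi(s)\sum_{p\in\mathcal P_U}\frac{f(p)\pbar(p)\log p}{p^s\log(x/p)},\qquad
Q_\psi(s):=\Phi(s)\sum_{y<p\leq\e^{2U}}\frac{f(p)\pbar(p)\log p}{p^s}.
\]
By Lemma \ref{lem:mean} and \eqref{dyadic}, $\sum_\psi\int|P_\psi|^2\d t\ll1/U$ and $\sum_\psi\int|Q_\psi|^2\d t\ll U$. Since $|x^sD_\psi(s)|\ll xD$, Cauchy--Schwarz gives $\Sigma_U\ll xD$.
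\end{proof}

\section{Subtracting the main terms}\label{sec:subtract}

For each $\psi\in\CC$ choose any $t_\psi\in[-\LL,\LL]$ with $|F_\psi(\sigma+it_\psi)|\geq\frac12M_\psi$. One may take a point where the maximum is attained, which is the choice made in \cite{BG}. Put
\[
S_\psi:=\sum_{n\leq x}f(n)\pbar(n)n^{-it_\psi},\qquad V(s):=\int_0^1\e(\beta xu)u^{s-1}\d u,
\]
so that $I(x,\beta,t)=x^{it}V(1+it)$. Throughout the half-plane $\re s\geq1$ we have
\begin{equation}\label{Vbounds}
|V(s)|\leq1,\qquad|V'(s)|\leq1,\qquad V(s)\ll\frac{1+|\beta|x}{|s|},
\end{equation}
the last by integrating by parts.

\begin{prop}\label{prop:subtract}
Let $h$ have period $q$, with $|h|\leq1$. Suppose that for each $\psi\in\CC$
\begin{equation}\label{factor}
\sum_{n\geq1}\frac{f(n)h_\psi(n)}{n^s}=K_\psi(s)F_\psi(s),
\end{equation}
where $K_\psi$ is a Dirichlet polynomial with $|K_\psi|,|K_\psi'|\leq B$ on $\re s\geq1$. Let $\XX\subset\CC$ have at most $2J$ elements, and let $M\geq0$ be such that $M_\psi\leq M$ whenever $\psi\notin\XX$ and $K_\psi\not\equiv0$. Then, for all real $\beta$,
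\begin{align*}
\sum_{n\leq x}f(n)h(n)\e(n\beta)={}&\sum_{\psi\in\XX}K_\psi(1+it_\psi)I(x,\beta,t_\psi)S_\psi\\
&+O\bigg(\frac{x\ell}\LL\Big(BM+B(\LL\ell)^{2/\pi}+(1+B)(1+|\beta|x)\ell\Big)\bigg).
\end{align*}
\end{prop}

\begin{proof}
Both sums are $\ll(1+B)x$, so we may assume that $|\beta|x\leq\LL$. Let $c_\psi:=K_\psi(1+it_\psi)V(1+it_\psi)$ for $\psi\in\XX$, and $c_\psi:=0$ otherwise. The difference of the two sums is $\sum_{n\leq x}f(n)W(n,n/x)$, where
\[
W(n,u):=h(n)\e(\beta xu)-\sum_{\psi\in\XX}c_\psi\pbar(n)u^{-it_\psi}.
\]
Here $W\ll1+B$ and $u\,\partial W/\partial u\ll(1+B)\LL$. After rescaling $W$, Proposition \ref{prop:halasz} shows that the difference is $\ll(x\ell/\LL)(D+(1+B)\ell)$.

By orthogonality $W_\psi(n,u)=h_\psi(n)\e(\beta xu)-c_\psi\pbar(n)u^{-it_\psi}$, and so
\[
D_\psi(s)=F_\psi(s)G_\psi(s),\quad\text{where}\quad G_\psi(s):=K_\psi(s)V(s)-\frac{c_\psi}{s-it_\psi}.
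\]
We bound this in three cases.

If $|t|>\LL$ then $G_\psi(s)\ll B(1+|\beta|x)/|s|$, by \eqref{Vbounds} and the inequality $|s|\leq2|1+it_\psi||s-it_\psi|$. As $F_\psi(s)\ll\LL$, we get $D_\psi(s)\ll B(1+|\beta|x)$.

If $|t|\leq\LL$ and $\psi\notin\XX$ then $|D_\psi(s)|\leq BM$.

Finally let $|t|\leq\LL$ and $\psi\in\XX$, and put $\delta=|t-t_\psi|$. Our choice of $c_\psi$ gives $G_\psi(1+it_\psi)=0$, while $|G_\psi|,|G_\psi'|\leq3B$ on $\re s\geq1$. Therefore
\[
G_\psi(s)\ll B\min(1,\delta+1/\LL).
\]
If $\delta\leq1/\LL$ this gives $D_\psi(s)\ll B$. Otherwise, since $|F_\psi(s)|\leq2|F_\psi(\sigma+it_\psi)|$, Lemma \ref{lem:repel}(b) gives
\[
D_\psi(s)\ll B\min(1,\delta)\big(\LL(\ell+1/\delta)\big)^{2/\pi}\ll B(\LL\ell)^{2/\pi}.\qedhere
\]
\end{proof}

\section{Exponential sums on the major arcs}\label{sec:main}

We consider two ways of listing $\CC$ as $\psi_1,\psi_2,\dots$, with ties broken arbitrarily:
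\begin{itemize}
\item[(i)] in decreasing order of $M_\psi$;
\item[(ii)] in decreasing order of
\[
s_f(X,\chi):=\max_{\sqrt X\leq z\leq X^2}\frac1z\bigg|\sum_{n\leq z}f(n)\cbar(n)\bigg|,
\]
where $\chi$ is the character mod $q$ induced by $\psi$, and $X$ is any number with $\sqrt X\leq x\leq X^2$.
\end{itemize}
The first is the natural one for our proof, and the second is the one used in \cite{BG}. In either case let $r_j$ be the conductor of $\psi_j$, let $t_j:=t_{\psi_j}$, and define $\kappa_j$ by $(\kappa_j*\psi_j)(n)=f(n)n^{-it_j}$. Terms with $j>\phi(q)$ are to be omitted.

\begin{thm}\label{thm:main}
Fix $A>0$ and an integer $J\geq2$. Put $\theta=1/\sqrt2$ if $J=2$, and $\theta=2/\pi$ if $J\geq3$. Let $f\in\mathcal M$, $x\geq3$ and $\alpha=a/q+\beta$, where $(a,q)=1$ and $q\leq(\log x)^A$. With either ordering,
\begin{align*}
R_f(\alpha,x)={}&\frac1{\phi(q)}\sum_{j=1}^{J-1}\pbar_j(a)g(\psi_j)\kappa_j(q/r_j)I(x,\beta,t_j)S_{\psi_j}\\
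&+O\bigg((1+|\beta|x)\,x(\log\log x)^2\bigg(\frac{\sqrt q}{\phi(q)(\log x)^{1-\theta}}+\frac1{\log x}\bigg)\bigg).
\end{align*}
With ordering {\rm(i)}, the factor $1+|\beta|x$ is needed only on the term $1/\log x$.
\end{thm}

For every $J\geq2$ this error is at most a constant times \eqref{olderror}, so case (ii) contains \cite[Theorem 4]{BG}. Theorem \ref{thm:one} is case (i) with $J=2$, since by continuity we may choose $|t_1|<\log x$.

\subsection{Evaluating the Gauss sums: Proof of Theorem \ref{thm:main} for ordering (i)}\label{sec:first}
Take $h(n)=\e(an/q)$, and let $\psi\in\CC$ have conductor $r$. In the definition of $h_\psi$ we replace $b$ by $a^{-1}b$. As $\psi(b)=0$ unless $(b,r)=1$, the condition $(b,q)=1$ may be relaxed to $(b,q/r)=1$, which we detect with the M\"obius function:
\[
h_\psi(n)=\frac{\pbar(a)}{\phi(q)}\sum_{kd=q/r}\mu(k)\psi(k)\sum_{c\bmod rd}\psi(c)\e\Big(\frac{cn}{rd}\Big).
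\]
Shifting $c$ by $r$ shows that the inner sum vanishes unless $d\mid n$, in which case it equals $d\,\pbar(n/d)g(\psi)$ by \eqref{gauss}. So \eqref{factor} holds with
\[
K_\psi(s)=\frac{\pbar(a)g(\psi)}{\phi(q)}\sum_{kd=q/r}\mu(k)\psi(k)f(d)d^{1-s}.
\]
In particular $K_{\psi_j}(1+it_j)=\pbar_j(a)g(\psi_j)\kappa_j(q/r_j)/\phi(q)$, which is the coefficient in the theorem. For $\re s\geq1$, the divisor bound gives
\begin{equation}\label{Kbound}
|K_\psi(s)|+|K_\psi'(s)|\leq\frac{\sqrt r}{\phi(q)}\sum_{d\mid q/r}(1+\log d)\ll\frac{\sqrt q}{\phi(q)}\ll1.
\end{equation}
Let $\XX_1$ consist of the first $J-1$ characters in ordering (i). Since $1/\sqrt3<2/\pi$, Lemma \ref{lem:repel}(a) with $k=\min(J,3)$ shows that
\begin{equation}\label{Mbound}
M_\psi\ll\LL^\theta\ell^{2/3}\qquad\text{for all }\psi\notin\XX_1.
\end{equation}
Also $(\LL\ell)^{2/\pi}\leq\LL^\theta\ell^{2/3}$. The result now follows from Proposition \ref{prop:subtract} with $\XX=\XX_1$, $B\asymp\sqrt q/\phi(q)$ and $M\asymp\LL^\theta\ell^{2/3}$. \qed

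\subsection{Reordering the characters: Proof of Theorem \ref{thm:main} for ordering (ii)}
Let $\XX_2$ consist of the first $J-1$ characters in ordering (ii). The argument of section \ref{sec:first} applies equally with $\XX=\XX_1\cup\XX_2$, so we need only show that the main term of each $\psi\notin\XX_2$ fits into the error term. By \eqref{Vbounds} we have $I(x,\beta,t)\ll(1+|\beta|x)|I(x,0,t)|$, since $|I(x,0,t)|=1/|1+it|$. In view of \eqref{Kbound}, it is therefore enough to prove that
\begin{equation}\label{goal}
I(x,0,t_\psi)S_\psi\ll x\LL^{\theta-1}\ell^2\qquad\text{for all }\psi\notin\XX_2.
\end{equation}

For any $\psi\in\CC$, inducing $\chi$ mod $q$, consider $h=\cbar$. Then $h_\psi=\cbar$, and $h_{\psi'}=0$ for $\psi'\neq\psi$. So \eqref{factor} holds, and the only non-zero polynomial is
\[
\Pi(s):=\prod_{p\mid q}\Big(1-\frac{f(p)\pbar(p)}{p^s}\Big).
\]
For $\re s\geq1$ we have $|\Pi|^{\pm1}\leq q/\phi(q)\ll\log\ell$ and $|\Pi'/\Pi|\leq\sum_{p\mid q}\frac{\log p}{p-1}\ll\log\ell$.

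Apply Proposition \ref{prop:halasz} to $W(n,u)=\cbar(n)$, with any $z\in[\sqrt X,X^2]\subset[x^{1/4},x^4]$ in place of $x$, and $2A$ in place of $A$. Here $D_\psi(s)=\Pi(s)F_\psi(s)/s$, on the line $\re s=1+1/\log z$. This line is within $O(1/\LL)$ of $\re s=\sigma$, and between the two we have $|F_\psi'/F_\psi|\leq\sum_n\Lambda(n)n^{-\re s}\ll\LL$. So $|F_\psi|$ changes by a bounded factor from one line to the other. Treating $|t|\leq\LL$ and $|t|>\LL$ separately, we get $D\ll(M_\psi+1)\log\ell$. By \eqref{Mbound}, it follows that
\begin{equation}\label{sbound}
s_f(X,\chi)\ll\LL^{\theta-1}\ell^{5/3}\log\ell
\end{equation}
for all $\psi\notin\XX_1$, that is, with at most $J-1$ exceptions. As $\XX_2$ corresponds to the $J-1$ largest values of $s_f(X,\chi)$, the bound \eqref{sbound} also holds for all $\psi\notin\XX_2$.

For such $\psi$ we apply Proposition \ref{prop:subtract} with $h=\cbar$, $\beta=0$, $\XX=\{\psi\}$, $M=0$ and $B\asymp(\log\ell)^2$. Together with \eqref{sbound}, it gives
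\[
\Pi(1+it_\psi)I(x,0,t_\psi)S_\psi\ll x\LL^{\theta-1}\ell^{5/3}(\log\ell)^2.
\]
Dividing by $\Pi(1+it_\psi)$ costs one more factor $\log\ell$, and \eqref{goal} follows. \qed

\begin{thebibliography}{99}

\bibitem{BGS} A. Balog, A. Granville and K. Soundararajan, \emph{Multiplicative functions in arithmetic progressions}, Ann. Math. Qu\'e. \textbf{37} (2013), 3--30.

\bibitem{BG} R. de la Bret\`eche and A. Granville, \emph{Exponential sums with multiplicative coefficients and applications}, Trans. Amer. Math. Soc. \textbf{375} (2022); arXiv:2103.16648.

\bibitem{E89} P. D. T. A. Elliott, \emph{Extrapolating the mean-values of multiplicative functions}, Indag. Math. \textbf{51} (1989), 409--420.

\bibitem{E02} P. D. T. A. Elliott, \emph{Multiplicative functions on arithmetic progressions. VII. Large moduli}, J. London Math. Soc. (2) \textbf{66} (2002), 14--28.

\bibitem{Ga} P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. \textbf{11} (1970), 329--339.

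\bibitem{Gou1} H. Gou, \emph{On exponential sums with multiplicative coefficients}, preprint (2026), arXiv:2610.22345.

\bibitem{Gou2} H. Gou, \emph{Logarithmic exponential sums with multiplicative coefficients}, preprint (2026), arXiv:2610.22081.

\bibitem{GHS18} A. Granville, A. J. Harper and K. Soundararajan, \emph{A more intuitive proof of a sharp version of Hal\'asz's theorem}, Proc. Amer. Math. Soc. \textbf{146} (2018), 4099--4104.

\bibitem{GHS19} A. Granville, A. J. Harper and K. Soundararajan, \emph{A new proof of Hal\'asz's theorem, and its consequences}, Compos. Math. \textbf{155} (2019), 126--163.

\bibitem{GL} A. Granville and Y. Lamzouri, \emph{Large values of exponential sums with multiplicative coefficients}, preprint (2026), arXiv:2604.02306.

\bibitem{GS03} A. Granville and K. Soundararajan, \emph{Decay of mean values of multiplicative functions}, Canad. J. Math. \textbf{55} (2003), 1191--1230.

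\bibitem{MV73} H. L. Montgomery and R. C. Vaughan, \emph{The large sieve}, Mathematika \textbf{20} (1973), 119--134.

\bibitem{MV77} H. L. Montgomery and R. C. Vaughan, \emph{Exponential sums with multiplicative coefficients}, Invent. Math. \textbf{43} (1977), 69--82.

\bibitem{MV07} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I. Classical Theory}, Cambridge University Press, 2007.

\bibitem{Ro} N. Robles, \emph{A folklore conjecture on multiplicative exponential sums}, preprint (2026), arXiv:2610.19464.

\end{thebibliography}

\end{document}
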